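# Oracle-efficient regression with filtered data, without local identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model $Y=g(X)\varepsilon$, with $g$ and the error law unknown, under general predictable filtering such as repeated left truncation and right censoring. We show that whenever an oracle who knows the error law has positive information at every covariate value, $g$ can be estimated up to scale with the oracle's asymptotic variance. This holds even if each covariate value is observed only in a window too short to determine any conditional quantile. The error density needs only finite Fisher information, and the dimension and Hölder smoothness are arbitrary. We recover the scale of the conditional median when the windows jointly cover the lower half of the error distribution. For exogenous filters with finite follow-up, we find the exact minimax constant in the supremum norm.

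## 1. Previous results and what is new

**General filters.** The best result I know is Theorem 4.3 of Linton, Mammen, Nielsen and Van Keilegom [12]. For a scalar covariate, their two-step estimator has the variance of an oracle restricted to a fixed trimming region. They assume a twice differentiable hazard and a smooth exposure, both bounded below on that region. They also assume a consistent preliminary estimator of $g$, and an estimator of the error hazard satisfying high-level conditions, including rates for two derivatives. Their proposed pilot is a local mean or median, so the data near each $x$ must already identify $g(x)$.

**Special filters.** Van Keilegom and Akritas [16] transfer tail information between covariate values under right censoring. For a fixed censoring or truncation point, Lewbel and Linton [11], Chen, Dahl and Khan [5] and Chen [4] obtain identification and estimators by combining covariate values. To my knowledge, these works do not establish oracle efficiency.

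**Efficiency.** Efromovich [8] obtains sharp minimax constants when the conditional law is known, including under censoring. For complete data and an unknown error law, oracle efficiency is due to Linton and Xiao [13]. Young, Shah and Samworth [17] obtain it without independence of errors and covariates, and are pointwise minimax within a constant factor. These two methods start from a least-squares pilot, which filtering makes unavailable.

**This paper** improves on [12] in three ways.

1. No pilot estimator and no local identification are assumed. The only identification condition for $g$ up to scale is that the oracle's variance is finite everywhere.
2. The full, untrimmed information is attained, under finite Fisher information alone, with a possibly discontinuous exposure, in every dimension and for every smoothness $s>0$.
3. Efficiency is also proved against all estimators, through an exact minimax constant.

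The estimator is a theoretical construction, and I make no finite-sample claims for it.

## 2. Model and results

We work on the logarithmic time scale. Put $m=\log g$ on $\mathcal X=[0,1]^d$ and $\mu=\int_{\mathcal X}m$. Let $f$, $S$, $\lambda=f/S$ and $\Lambda=-\log S$ be the density, survival function, hazard and cumulative hazard of $\log\varepsilon$. Put $\sigma=-\lambda'/\lambda$, with $\lambda=\sigma=0$ where $f=0$.

We observe $n$ independent copies of $(X,R,N)$. The covariate $X$ is known from the start, the at-risk process $R$ is predictable with values in $\{0,1\}$, and the counting process $N$ has intensity
$$R(t)\,\lambda(t-m(X)),\qquad t\in\mathbb R.$$
Let $M$ be $N$ minus its compensator. The *exposure* $\varphi(x,t)$ is a density of the measure $\mathbb E[1\{X\in dx\}R(t)\,dt]$. The oracle information is
$$I(x)=\int\sigma(u)^2\lambda(u)\,\varphi(x,u+m(x))\,du .$$

For $v$ on $\mathbb R^d$ and $s_0=\lceil s\rceil-1$, let
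$$[v]_s=\max_{|\alpha|=s_0}\sup_{x\ne y}\frac{|\partial^\alpha v(x)-\partial^\alpha v(y)|}{|x-y|^{s-s_0}} .$$

We assume the following.

- **(A1)** $m$ extends to $\mathbb R^d$ with $[m]_s<\infty$, where $0<s\le k+1$ and the integer $k$ is known.
- **(A2)** $f$ is absolutely continuous and $\int f'^2/f<\infty$.
- **(A3)** $\varphi(x,t)\le C\,S(t-m(x))$. For each $x$, $\varphi$ is continuous at $(x,t)$ for almost every $t$.
- **(A4)** $I(x)>0$ for every $x\in\mathcal X$.

The bound in (A3) is automatic in the model of [12] when $X$ has a bounded density.

These conditions do not determine $\mu$, since a constant can be moved from $m$ to the error. To fix $\mu$ by the median, we use:

- **(M)** $S(0)=1/2$, $f(0)>0$ and $\int|u|f(u)\,du<\infty$. There are finitely many open intervals $J_j$ covering $(-\infty,0]$, and nonempty open cubes $\mathcal U_j\subset\mathcal X$, such that $\varphi(x,u+m(x))\ge c>0$ on each $\mathcal U_j\times J_j$.

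**Example.** Let $d=1$, let $X$ have a continuous positive density, and let $\varepsilon$ be lognormal with median one. Suppose cohort $x$ is followed only at ages in $(x-a,x+a]\cap(0,\infty)$. Then (A2)–(A4) hold however small $a>0$ is, and (M) holds as soon as one window extends beyond its cohort's median. Yet for $x>a$, the law of the data given $X=x$ determines no quantile of $Y$.

**Laws depending on $n$.** For the minimax result, Theorem 1 allows $(m,\varphi)=(m_n,\varphi_n)$, with $f$ fixed and the bounds in (A1), (A3) and (M) uniform in $n$. We then require that $m_n\to m_0$ uniformly. The continuity in (A3) is replaced by the condition that, for every $x$ and almost every $t$,
$$\varphi_n(x_n,t_n)\to\varphi_0(x,t)\quad\text{whenever }(x_n,t_n)\to(x,t).\tag{1}$$
In this case $I$ and (A4) refer to $(m_0,\varphi_0)$. A fixed law is a special case.

Put $\ell=\lceil\log n\rceil$ and $r_n=n^{-s/(2s+d)}$. The first theorem converts the filtered sample into a direct observation of $m-\mu$ with noise at the oracle level.

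**Theorem 1.** Assume (A1)–(A4). There are functions $Z^\circ$ and $\hat I$, computed from the data and $k$ alone, with the following properties. There exist a random function $\xi$, a constant $\kappa=\kappa(s,d)>0$, numbers $\zeta_n\to0$, and events $\Omega_n$ with $\mathbb P(\Omega_n^c)=O(n^{-a})$ for every $a$, such that:

(a) On $\Omega_n$,
$$\|Z^\circ-(m-\mu)-\xi\|_\infty\le r_nn^{-\kappa},\qquad\|\xi\|_\infty\le1,\qquad\|\hat I-I\|_\infty\le\zeta_n .$$

(b) For every bounded deterministic $w$ and every $z>0$,
$$\mathbb P\Big(\Big|\int w\xi\Big|\ge z,\ \Omega_n\Big)\le2\exp\Big(-\frac{nz^2}{2(1+\zeta_n)\int w^2/I+\ell^3\|w\|_\infty z}\Big).$$

(c) Under (M), there is an estimator $\hat\mu$ with $|\hat\mu-\mu|\le r_nn^{-\kappa}$ on $\Omega_n$.

Set $Z=Z^\circ+\hat\mu$ under (M). Otherwise adopt the normalisation $\mu=0$ and set $Z=Z^\circ$. Write $K_b=b^{-d}K(\cdot/b)$.

**Theorem 2 (oracle property).** Fix a law satisfying (A1)–(A4) and an interior point $x$. Let $K$ be bounded and compactly supported, with $\int K=1$. Suppose $b=O(n^{-1/(2s+d)})$ and $nb^d\ge n^c$ for some $c>0$. Put $w=K_b(\cdot-x)$ and $\hat m(x)=\int wZ$. Then
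$$\hat m(x)=\int wm+\frac1{nI(x)}\sum_{i=1}^nw(X_i)\int\sigma(t-m(X_i))\,dM_i(t)+o_P\big((nb^d)^{-1/2}\big),$$
and
$$\sqrt{nb^d}\,\Big(\hat m(x)-\int wm\Big)\Rightarrow N\big(0,\|K\|_2^2/I(x)\big).$$

The sum is the local likelihood score of the oracle who knows $\lambda$. The bias $\int wm-m(x)$ does not involve the design, the filter or the error law.

For comparison with [12], take $d=1$, $s=2$, $m\in C^2$ and $K$ symmetric. Then $\hat g=e^{\hat m}$ has asymptotic bias $\frac12b^2g\,m''\int u^2K$ and variance $g^2\|K\|_2^2/(nbI)$. Substituting $\lambda(u)=e^u\alpha_0(e^u)$ shows that this is the variance formula of [12] with the trimming weight replaced by one.

The conditional mean of $Y$, if finite, is a constant multiple of $e^m$, so its ratios are covered. I do not estimate that constant, which can depend on an unobserved tail.

**The minimax setting.** Let $(X,\Phi)$ have a fixed law, where $\Phi$ is a $\{0,1\}$-valued observation process. Given $(X,\Phi)$, let $N$ count the first point of a Poisson process with intensity $\Phi(t)\lambda(t-m(X))$, and put $R(t)=\Phi(t)1\{N(t-)=0\}$. This includes independent right censoring and delayed entry.

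Suppose (A1)–(A4) hold at $m_0$. Suppose also that follow-up is finite: $\Phi(t)=0$ for $t>m_0(X)+u_1$, where $S(u_1)>0$. Fix $L>0$ and a closed cube $\mathcal D\subset(0,1)^d$, and put $I_*=\min_{\mathcal D}I$. Define
$$\Gamma=\sup\{v(0):\|v\|_{L^2(\mathbb R^d)}\le1,\ [v]_s\le1\},$$
$$\Delta_n=\Gamma L^{d/(2s+d)}\Big(\frac{2d}{2s+d}\,\frac{\log n}{nI_*}\Big)^{s/(2s+d)} .$$
For any $\epsilon_n\to0$ with $\epsilon_n/\Delta_n\to\infty$, let
$$\Sigma_n=\Big\{m_0+v:\ [v]_s\le L,\ \|v\|_\infty\le\epsilon_n,\ \int_{\mathcal X}v=0\Big\}.$$

**Theorem 3 (exact constant).** Let $\epsilon\in(0,1)$. There is an estimator $\hat m$, using $(m_0,s,L)$ but neither $f$ nor the law of $(X,\Phi)$, such that
$$\sup_{m\in\Sigma_n}\mathbb P_m\Big(\sup_{\mathcal D}|\hat m-m|>(1+\epsilon)\Delta_n\Big)\to0 .$$
Conversely,
$$\inf_{\tilde m}\sup_{m\in\Sigma_n}\mathbb P_m\Big(\sup_{\mathcal D}|\tilde m-m|>(1-\epsilon)\Delta_n\Big)\to1,$$
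even if $\tilde m$ may use $f$, the law of $(X,\Phi)$, and all the processes $\Phi_i$.

This is the Gaussian constant of Korostelev [9] and Donoho [7], with noise variance $1/I_*$.

## 3. Construction

On each small patch, a feature of the hazard serves as a landmark and determines $m$ up to a patch-specific constant. We then estimate the differences between these constants at a rate faster than $r_n$.

Several ingredients are classical: sample splitting and one-step correction [2], residual time scales [14], score matching [6], Lepski's rule [10], and binning to approach a Gaussian model [3]. Identification by comparing shifted hazards appears in [4]. Centring over a wider region is related to the outrigger of [17].

Put
$$\gamma=2^{-\ell^{1/4}},\qquad H=2^{-\lceil\sqrt\ell\,\rceil},$$
and let $\eta$ be the smallest power of two with $n\eta^d\ge1/H$. For all $c,C>0$,
$$\ell^C\gamma\to0,\qquad\ell^CH^c=o(\gamma),\qquad1/H=n^{o(1)}.$$

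*Patches* and *cells* are the dyadic cubes of sides $H$ and $\eta$ respectively. A patch $B$ has centre $x_B$, and $B^*$ is its union with the patches sharing a face with it. Write $\operatorname{av}_B$ for the Lebesgue average over $B$.

Let $\mathcal P$ be the set of polynomials of degree at most $k$ with coefficients in $n^{-1}\mathbb Z\cap[-n,n]$. A *pair for $B$* is a dyadic cube $Q\subset B^*$ with side in $[\eta,H]$, together with $P\in\mathcal P$ satisfying $\sup_Q|P|\le\gamma$. There are $n^{O(1)}$ pairs in all.

Split the data into samples of sizes $n_1=\lceil n/\ell\rceil$ and $n_2=n-n_1$. For sample $j$ define
$$Y^j_{Q,P}(u)=\frac1{n_j|Q|}\sum_{X_i\in Q}R_i(u+P(X_i)),\qquad A^j_{Q,P}(du)=\sum_{X_i\in Q}\frac{dN_i(u+P(X_i))}{n_j|Q|\,Y^{j+}_{Q,P}(u)} .$$
A superscript $+$ denotes the maximum with $1/\ell$. Any undefined statistic is set to zero.

**Step 1: windows.** Partition $(-n,\ell]$ into $(-n,-\ell]$ and intervals of length $1/\ell$. Let $W_B$ be the union of those intervals $J$ such that, for every pair for $B$,
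$$\operatorname{Leb}\{u\in J:Y^1_{Q,P}(u)<2/\ell\}\le1/n .$$

**Step 2: score.** Let $\mathcal T_B$ consist of the $C^2$ functions $\psi$ that vanish off $W_B\cap[-\ell,\ell]$ and satisfy $|\psi|,|\psi'|,|\psi''|\le\ell$. From a countable dense subset, choose $\psi_B$ to maximise, within $1/n$,
$$2\int\psi'\,dA^1_{B,0}-\max_{(Q,P)}\int\frac{\psi^2}{Y^{1+}_{Q,P}}\,dA^1_{Q,P}.\tag{2}$$
The maximum runs over pairs for $B$. On $B$, let $\hat I$ be the value of (2) at $\psi_B$. Put
$$G^j_Q(P)=\int\psi_B\,dA^j_{Q,P}-\int\psi_B\,dA^1_{B,0}.$$

**Step 3: local pilot.** Take a dyadic $h\in[\eta/H,H]$ and a dyadic cube $E\subset B^*$ of side $h$. Among $P\in\mathcal P$ with $\sup_E|P|\le\gamma$, minimise $\max_Q|G^1_Q(P)|$, where $Q$ runs over the dyadic subcubes of $E$ of side $hH$. The minimisers form a piecewise polynomial $\hat\theta_{B,h}$ on $B^*$.

Let $t_h=H^{-d}(nh^d)^{-1/2}$. Let $\hat h$ be the largest $h$ such that $\|\hat\theta_{B,h}-\hat\theta_{B,h'}\|_\infty\le2t_{h'}$ for all $h'\le h$. Put $\hat\theta_B=\hat\theta_{B,\hat h}$.

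**Step 4: correction.** Let $Q_0\ni x_B$ be a dyadic cube with side within a factor two of $n^{-1/(2d)}$. Let $P_0$ be the constant $\hat\theta_B(x_B)$, rounded towards zero to a multiple of $1/n$. Put $\beta_B=\int\psi_B'\,dA^1_{Q_0,P_0}$. On each cell $Q\subset B^*$, the pilot is a single polynomial, and we set
$$Z_B(x)=\hat\theta_B(x)+G^2_Q(\hat\theta_B)/\beta_B,\qquad x\in Q .$$

**Step 5: joining the patches.** Fix an oriented spanning tree of the adjacency graph of patches. Define numbers $\hat\mu_B$ by $\sum_B\hat\mu_B=0$ and, for each edge $B\to B'$,
$$\hat\mu_{B'}-\hat\mu_B=\operatorname{av}_{B'}Z_B-\operatorname{av}_BZ_B .$$
Finally, put $Z^\circ=Z_B-\operatorname{av}_BZ_B+\hat\mu_B$ on $B$.

## 4. Proof of Theorem 1

Throughout, $n$ is large. The symbol $\tilde O(a)$ denotes a quantity bounded by $\ell^Ca$. A quantity is *negligible* if it is $O(r_nn^{-\kappa})$ for some $\kappa(s,d)>0$. A sum of $n^{o(1)}$ uniformly negligible terms is negligible. All bounds on the events below are deterministic and uniform over patches and pairs.

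### 4.1 Preliminaries

By (A2), $f$ is bounded. We have $\sigma=-f'/f-\lambda$ and $\lambda(u)=-S(u)^{-1}\int_u^\infty f'$. Hardy's inequality in the variable $S(u)$ therefore gives $\sigma\in L^2(f)$.

By (A3), (1) and dominated convergence, the information of the $n$th law at $x_n$ tends to $I(x)$ whenever $x_n\to x$. Hence $I$ is continuous, and so bounded away from zero.

Choose $\omega$ with $S(\omega)=\ell^{-2}$. On $(-\infty,\omega]$, the identity $\lambda'=-\sigma f/S$ gives
$$\sup\lambda+\int\lambda+\int|\lambda'|+\int\lambda'^2=\tilde O(1).\tag{3}$$
Consequently
$$\int_{-\infty}^{\omega-z}\sup_{|y|\le z}|\lambda(u+y)-\lambda(u)|\,du\le2z\int_{-\infty}^\omega|\lambda'|=\tilde O(z).\tag{4}$$

We use Bernstein's inequality for martingales [15, Lemma 2.1]. If a locally square-integrable martingale $\mathcal M$ starts at zero and has jumps bounded by $a$, then
$$\mathbb P\big(\exists v:\ |\mathcal M_v|\ge z,\ \langle\mathcal M\rangle_v\le q\big)\le2\exp\{-z^2/(2q+2az)\}.\tag{5}$$

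Shifting individual $i$'s clock by a function of $X_i$ preserves the martingale property, by optional sampling. By independence, the shifted martingales remain martingales in the joint filtration, and they have no common jumps. Thus, dropping indices, $dA=\alpha\,du+d\mathcal M$, where
$$\alpha(u)=\sum_{X_i\in Q}\pi_i(u)\,\lambda(u+P(X_i)-m(X_i)),\qquad\pi_i(u)=\frac{R_i(u+P(X_i))}{n_j|Q|Y^+(u)},$$
$$d\langle\mathcal M\rangle=\frac{\alpha\,du}{n_j|Q|Y^+}.\tag{6}$$
Here $\sum_i\pi_i\le1$, with equality when $Y\ge1/\ell$.

Let $y_{Q,P}(u)=|Q|^{-1}\int_Q\varphi(x,u+P(x))\,dx$. Let $\Omega^j$ be the event that, in sample $j$, for every patch $B$ and every pair for $B$:

- (i) $|Y-y|\le\gamma$ on $(-n,\ell]$ outside a set of measure at most $1/n$.
- (ii) Both $\int_{-n}^vd\mathcal M$ and $\int_{-n}^vd\mathcal M/Y^+$ are at most $\ell^{C_0}(n|Q|)^{-1/2}$ in absolute value, for $-n\le v\le m(x_B)+\omega-2\gamma$.

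Since $n_j|Q|\ge1/(\ell H)$, the binomial Bernstein inequality gives $\mathbb P(|Y(u)-y(u)|>\gamma)\le e^{-\ell^2}$ for almost every $u$. Fubini's theorem and Markov's inequality then handle (i).

In (ii), the jumps and predictable variations are $\tilde O(1/(n|Q|))$ by (3), (4) and (6), so (5) applies. For $C_0$ large, a union bound gives
$$\mathbb P\big((\Omega^j)^c\big)\le n^{O(1)}e^{-\ell^2}.$$

We work on $\Omega^1\cap\Omega^2$. Statements involving only sample 1 use only $\Omega^1$.

Write $\lambda_B,\sigma_B,S_B$ for $\lambda,\sigma,S$ evaluated at $u-m(x_B)$. By (i) and Step 1, each pair satisfies $y,Y^1,Y^2\ge1/\ell$ on $W_B$, outside a set of measure $\tilde O(1/n)$. Since $S$ is Lipschitz, (A3) then gives, for all $u\in W_B$,
$$S_B(u)\ge c/\ell,\qquad u-m(x_B)\le\omega-c/\ell,\qquad y^+_{Q,P}(u)\le CS_B(u).\tag{7}$$
Conversely, (i) shows that a partition interval $J$ lies in $W_B$ whenever
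$$\varphi\ge c\ \text{ on }B^*\times(J+[-\gamma,\gamma]).\tag{8}$$

**Lemma 1.** Let $\chi$, possibly random, vanish off $W_B$ and have total variation $\tilde O(1)$. For each pair, each sample and each $x\in Q$,
$$\int\chi\,dA=\int\chi(u)\lambda(u+P(x)-m(x))\,du+\int\chi\,d\mathcal M+\tilde O\big(\operatorname{osc}_Q(m-P)+1/n\big),$$
and $\int\chi\,d\mathcal M=\tilde O((n|Q|)^{-1/2})$. Moreover, both $\int\chi\,dA/Y^+$ and $\int\chi\alpha/Y^+$ equal $\int\chi\lambda_B/y^++\tilde O(\gamma)$.

*Proof.* By (7), all arguments of $\lambda$ lie below $\omega$. The set where $\sum_i\pi_i<1$ contributes $\tilde O(1/n)$. Elsewhere, $\alpha$ is a convex combination of translates of $\lambda$, and (4) gives the first formula.

The martingale integrals are bounded pathwise by (ii) and integration by parts. For the last assertion, apply (4) with $z=2\gamma$. Use also $(n|Q|)^{-1/2}\le\gamma$, and $|1/Y^+-1/y^+|\le\ell^2\gamma$ outside the exceptional set in (i). ∎

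### 4.2 The score attains the information

Define
$$D(\psi)=\int\psi'\lambda_B=\int\psi\sigma_B\lambda_B,\qquad V(\psi)=\max_{(Q,P)}\int\frac{\psi^2\lambda_B}{y^+_{Q,P}},$$
and put $D_B=D(\psi_B)$ and $V_B=V(\psi_B)$.

**Lemma 2.** We have $\|\hat I-I\|_\infty=o(1)$, $D_B\ge c$, and $V_B/D_B^2\le(1+o(1))/I(x_B)$.

*Proof.* By Lemma 1, criterion (2) equals $2D-V+o(1)$ uniformly on $\mathcal T_B$. Since $2D\ge2D-V$ and $D^2/V\ge2D-V$, it suffices to prove
$$\sup_{\mathcal T_B}(2D-V)=I(x_B)+o(1).$$
By compactness, it is enough to check this along any sequence of outcomes in $\Omega^1$ and patches with $x_B\to x$.

Completing the square gives $2D-V\le\int_{W_B}\sigma_B^2\lambda_B\,y^+_{B,0}$. After translation by $m(x_B)$, the integrand is bounded by $C\sigma^2f$, by (7). By (1), the upper limit is at most $I(x)$.

For the lower bound, let $\mathcal O$ be the set of $t$ such that $\varphi_n$ is bounded below by a positive constant on a fixed neighbourhood of $(x,t)$ for all large $n$. This set is open. By (1), it contains almost every $t$ with $\varphi_0(x,t)>0$.

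Fix $\psi\in C_c^\infty(\mathcal O)$. By (8), eventually $\psi\in\mathcal T_B$. For any choice of pairs, $y^+_{Q,P}$ tends to $\varphi_0=\varphi_0(x,\cdot)$ almost everywhere and stays bounded below on the support of $\psi$. Writing $\lambda_x,\sigma_x$ for the translates by $m_0(x)$, we obtain
$$2D(\psi)-V(\psi)\to I(x)-\int_{\mathcal O}(\psi-\sigma_x\varphi_0)^2\frac{\lambda_x}{\varphi_0}.$$
The measure $(\lambda_x/\varphi_0)\,dt$ is locally finite on $\mathcal O$, so $C_c^\infty(\mathcal O)$ is dense in its $L^2$ space. The function $\sigma_x\varphi_0$ belongs to that space, with squared norm $I(x)$. The last integral can therefore be made arbitrarily small. ∎

### 4.3 The pilot

Let $\Psi(a)=\int\psi_B(u)\lambda(u-a)\,du$ for $|a-m(x_B)|\le2\gamma$. Moving derivatives onto $\psi_B$ gives $\Psi',\Psi''=\tilde O(1)$. Hence $\Psi'=D_B+o(1)\ge c$ on this interval.

Put $\bar s=\min(s,1)$. Lemma 1 gives $\int\psi_B\,dA^1_{B,0}=\Psi(m(x_B))+\tilde O(H^{\bar s})$. This number therefore equals $\Psi(a_B)$ for some $a_B=m(x_B)+o(\gamma)$.

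Set $\theta=m-a_B$, which is $o(\gamma)$ on $B^*$. For $x\in Q$, Lemma 1 becomes
$$G^j_Q(P)=\Psi\big(a_B+\theta(x)-P(x)\big)-\Psi(a_B)+\int\psi_B\,d\mathcal M^j_{Q,P}+\tilde O\big(\operatorname{osc}_Q(\theta-P)+1/n\big).\tag{9}$$

**Lemma 3.** Put $\delta=\theta-\hat\theta_B$. Then $\sup_{B^*}|\delta|\le CH^{-d}r_n$, and $\operatorname{osc}_Q\delta$ is negligible on every cell $Q\subset B^*$. Also $\beta_B=\Psi'(a_B)+O(n^{-\kappa})$ for some $\kappa(s,d)>0$.

*Proof.* Fix a cube $E$ of side $h$ from Step 3. Rounding a Taylor polynomial of $\theta$ gives an eligible $P^*$ with $\sup_E|\theta-P^*|\le C(h^s+1/n)$. Put $z_h=h^s+(nh^dH^d)^{-1/2}$. By (9), the criterion at $P^*$ is $\tilde O(z_h)$. The same then holds at the minimiser $\hat P$.

Let $\Delta=\sup_E|\theta-\hat P|$. By equivalence of norms on polynomials, each subcube $Q$ of side $hH$ satisfies
$$\operatorname{osc}_Q(\theta-\hat P)\le CH\sup_E|P^*-\hat P|+2\sup_E|\theta-P^*|\le CH\Delta+Cz_h .$$
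Apply (9), use $\Psi'\ge c$, and take the supremum over $x\in E$. This gives $c\Delta\le\tilde O(H\Delta+z_h)$, and hence $\Delta=\tilde O(z_h)$.

Let $h_*$ be the largest dyadic number not exceeding $n^{-1/(2s+d)}$. It lies in $[\eta/H,H]$. For $h\le h_*$ we have $h^s\le(nh^d)^{-1/2}$, so $\|\hat\theta_{B,h}-\theta\|_\infty\le t_h$. It follows that $\hat h\ge h_*$ and $\|\delta\|_\infty\le3t_{h_*}\le CH^{-d}r_n$.

In particular, $\hat\theta_B$ is a single polynomial on the $h_*$-cube containing a given cell $Q$. On that cube it is within $CH^{-d}r_n$ of the Taylor polynomial of $\theta$ at a point of $Q$. Thus
$$\operatorname{osc}_Q\delta\le C\eta^s+CH^{-d}r_n\,\eta/h_*\le CH^{-d}r_n(\eta/h_*)^{\bar s}.$$
This is negligible because $\eta/h_*=r_n^{2/d}n^{o(1)}$.

Finally, Lemma 1 gives
$$\beta_B=\Psi'(m(x_B)-P_0)+\tilde O\big(n^{-\bar s/(2d)}+n^{-1/4}\big),$$
and $m(x_B)-P_0=a_B+\delta(x_B)+O(1/n)$. ∎

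### 4.4 Parts (a) and (b)

On a cell $Q\subset B^*$, put $\xi_B=\beta_B^{-1}\int\psi_B\,d\mathcal M^2_{Q,\hat\theta_B}$. Expanding $\Psi$ in (9) and using Lemma 3 gives, uniformly on $B^*$,
$$Z_B=m-a_B+\xi_B+\text{negligible}.\tag{10}$$
Define $\xi=\xi_B$ on $B$, and $\xi=0$ off $\Omega^1$. Lemma 1 gives $\|\xi\|_\infty=\tilde O(H^{1/2})\le1$.

Condition on a first sample in $\Omega^1$, and let $\bar w_Q$ be the average of $w$ on the cell $Q$. Then $\int w\xi$ is the terminal value of a martingale with jumps at most $C\ell^2\|w\|_\infty/n$. On $\Omega^2$, by (6), Lemmas 1–3 and Jensen's inequality,
$$\Big\langle\int w\xi\Big\rangle=\frac1{n_2}\sum_B\sum_{Q\subset B}\frac{\bar w_Q^2|Q|}{\beta_B^2}\int\frac{\psi_B^2\,\alpha}{Y^+}\le\frac{1+o(1)}n\int\frac{w^2}I .\tag{11}$$
Inequality (5) proves (b).

The same calculation applies to $\operatorname{av}_{B'}\xi_B$ for each patch $B'\subset B^*$. Outside a further event of probability $n^{o(1)}e^{-\ell^2}$, all these averages are $\tilde O((nH^d)^{-1/2})$, which is negligible.

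By (10), each edge in Step 5 then estimates $\operatorname{av}_{B'}m-\operatorname{av}_Bm$ with negligible error. The tree has $n^{o(1)}$ edges, so
$$\hat\mu_B=\operatorname{av}_Bm-\mu+\text{negligible}.\tag{12}$$
Equations (10) and (12), together with Lemma 2, prove (a).

### 4.5 Part (c)

Let $\bar A_B$ be the average of $A^2_{Q,\hat\theta_B}$ over the cells of $B$. Put $e_B=\hat\mu_B-\operatorname{av}_B\hat\theta_B$. By (12),
$$a_B+\operatorname{av}_B\delta=e_B+\mu+\text{negligible}.$$

On the range in (ii), the martingale part of $\bar A_B$ has jumps and predictable variation $\tilde O(1/(nH^d))$. By (5), it is uniformly negligible outside an event of probability $n^{o(1)}e^{-\ell^2}$.

Average Lemma 1 over $x\in B$. Uniformly over intervals $J\subset W_B$,
$$\bar A_B(J)=\operatorname{av}_{x\in B}\int_J\lambda(u-a_B-\delta(x))\,du+\text{negligible}.$$
By (3), $\Lambda(u+z)-\Lambda(u)-z\lambda(u)=\tilde O(|z|^{3/2})$ below $\omega$. Expand around $\operatorname{av}_B\delta$. The linear term averages to zero, so
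$$\bar A_B(J)=\int_{J-e_B}\lambda(v-\mu)\,dv+\text{negligible}.\tag{13}$$

We claim that the sets $W_B-e_B$ cover $[-n/2,\mu+c]$ for some $c>0$. For $c$ small, each $v$ in this range has $[v-\mu-c,v-\mu+c]\subset J_j$ for some $j$. Choose $B$ with $B^*\subset\mathcal U_j$. Since $e_B=m(x_B)-\mu+o(1)$, the partition interval containing $v+e_B$ satisfies (8). This includes the long interval $(-n,-\ell]$, because in that case $J_j$ must be unbounded below. The claim follows.

Order the patches and remove overlaps, obtaining disjoint sets $W_B'\subset W_B-e_B$ with the same union. Together they consist of $n^{o(1)}$ intervals. Define
$$\hat\Lambda(v)=\sum_B\bar A_B\big((W_B'\cap(-\infty,v])+e_B\big),\qquad\hat\mu=\inf\{v:\hat\Lambda(v)\ge\log2\}.$$

The moment condition in (M) gives $\Lambda(-n/2-\mu)=O(1/n)$. By (13), $\hat\Lambda(v)-\Lambda(v-\mu)$ is therefore uniformly negligible for $v\le\mu+c$. Since $\Lambda(0)=\log2$ and $\lambda(0)>0$, so is $\hat\mu-\mu$.

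Take $\Omega_n$ to be $\Omega^1\cap\Omega^2$ with the exceptional events of Sections 4.4 and 4.5 removed. ∎

## 5. Proof of Theorem 2

Negligible terms are $o((nb^d)^{-1/2})$, so only $\int w\xi$ needs analysis. Let $\bar w$ be the cellwise average of $w$. Since $\eta/b\to0$, we have $b^d\|w-\bar w\|_2^2\to0$.

For $\rho\in L^2(f)$, define
$$T(\rho)=\frac1{n_2I(x)}\sum_{i\in\text{sample }2}\bar w(X_i)\int\rho(t-m(X_i))\,dM_i(t).$$
The martingale isometry and (A3) give
$$nb^d\,\mathbb E\,T(\rho)^2\le C\|\rho\|_{L^2(f)}^2.\tag{14}$$
They also show that $T(\sigma)$ differs from the score term in the theorem by $o_P((nb^d)^{-1/2})$, since $n_1/n\to0$.

Fix $\epsilon>0$, and choose $\rho\in C_c^1(\{S>0\})$ with $\|\rho-\sigma\|_{L^2(f)}\le\epsilon$. Condition on sample 1, and run each individual with $X_i\in B$ on the clock $u=t-\hat\theta_B(X_i)$. Then $T(\rho)$ and $\int w\xi$ are terminal values of martingales in the same filtration. Put $v_*=\|K\|_2^2/I(x)$.

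By (11),
$$nb^d\Big\langle\int w\xi\Big\rangle\le v_*+o_P(1).$$

The variables $\int(\rho^2\lambda)(t-m(X_i))R_i(t)\,dt$ are bounded. Chebyshev's inequality and (A3) therefore give
$$nb^d\langle T(\rho)\rangle\xrightarrow{P}\frac{\|K\|_2^2}{I(x)^2}\int\rho(u)^2\lambda(u)\,\varphi(x,u+m(x))\,du=v_*+O(\epsilon).\tag{15}$$

The predictable covariation of the two martingales is
$$\frac1{n_2I(x)}\sum_B\sum_{Q\subset B}\frac{\bar w_Q^2|Q|}{\beta_B}\int\psi_B(u)\sum_i\pi_i(u)\,(\rho\lambda)\big(u+\hat\theta_B(X_i)-m(X_i)\big)\,du .$$
The function $\rho\lambda$ has an integrable derivative. The proof of Lemma 1 thus shows that the inner integral equals $\int\psi_B\rho_B\lambda_B+o(1)$, where $\rho_B=\rho(\cdot-m(x_B))$. By Cauchy–Schwarz, (7) and Lemma 2,
$$\Big|\int\psi_B\rho_B\lambda_B-D_B\Big|\le V_B^{1/2}\Big(\int_{W_B}(\rho_B-\sigma_B)^2\lambda_B\,y^+_{B,0}\Big)^{1/2}\le C\epsilon D_B .$$
Since $\beta_B/D_B\to1$, the covariation multiplied by $nb^d$ is $v_*+O(\epsilon)+o_P(1)$.

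Combining the three estimates gives
$$nb^d\Big\langle\int w\xi-T(\rho)\Big\rangle\le C\epsilon+o_P(1).$$
Apply Lenglart's inequality, $\mathbb P(|\mathcal M|>z)\le q/z^2+\mathbb P(\langle\mathcal M\rangle>q)$. Apply (14) to $\rho-\sigma$, and let $\epsilon\to0$. This yields $\int w\xi=T(\sigma)+o_P((nb^d)^{-1/2})$, which is the stated expansion.

The jumps of $\sqrt{nb^d}\,T(\rho)$ tend to zero uniformly, and its predictable variation converges by (15). By the martingale central limit theorem [1, Section II.5], it is asymptotically centred normal with the variance in (15). Using (14) and letting $\epsilon\to0$ gives the limit law. ∎

## 6. Proof of Theorem 3

The next lemma is the optimal-recovery duality of [7], in the form we need.

**Lemma 4.** We have $0<\Gamma<\infty$. For every $\epsilon>0$:

(a) There is a compactly supported $v_0$ with $\int v_0=0$, $[v_0]_s\le1$, $\|v_0\|_2<1$ and $v_0(0)>(1-\epsilon)\Gamma$.

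(b) There is $K\in C_c^\infty$ with $\|K\|_2+\mathcal B(K)\le\Gamma+\epsilon$, where $\mathcal B(K)=\sup_{[v]_s\le1}|v(0)-\int Kv|$.

*Proof.* Suppose $[v]_s\le1$ and $v$ has $L^2$ norm at most one on a unit ball. Taylor's formula and equivalence of norms on polynomials bound its derivatives of order at most $s_0$ at the centre. So $\Gamma<\infty$, and a small bump shows $\Gamma>0$.

For (a), take a near maximiser $v$. Its derivatives up to order $s_0$ are bounded. Multiplying by a smooth cutoff $\chi(\cdot/a)$, with $0\le\chi\le1=\chi(0)$, therefore increases its seminorm by at most $o(1)$ as $a\to\infty$. Next remove its integral by subtracting a smooth bump of that integral and of very large width. This changes the value at zero, the norm and the seminorm arbitrarily little. Finally, multiply by a constant slightly below one.

For (b), define $\Gamma_a$ like $\Gamma$, with the $L^2$ norm restricted to $\{|y|\le a\}$. By Arzelà–Ascoli, $\Gamma_a\downarrow\Gamma$. We have
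$$|v(0)|\le\Gamma_a\max\big(\|v\|_{L^2(|y|\le a)},[v]_s\big).$$
Extend the functional $(v,v)\mapsto v(0)$ from the diagonal to the product of the two seminormed spaces, by Hahn–Banach. This gives $K\in L^2(|y|\le a)$ with $\|K\|_2+\mathcal B(K)\le\Gamma_a$.

Approximate $K$ in $L^2$ by a smooth function supported in the same ball, with the same moments up to order $s_0$. By Taylor's formula, $\mathcal B(K)$ changes arbitrarily little. ∎

Put
$$p=\frac d{2s+d},\qquad\tau^2=\frac{2p\log n}{nI_*},\qquad b_n=(\tau/L)^{2/(2s+d)}.$$
Then $Lb_n^s=\tau b_n^{-d/2}=\Delta_n/\Gamma$ and $b_n^{-d}=n^{p+o(1)}$.

### Upper bound

Given $(X,\Phi)$, the probability of being at risk at $t$ is
$$\Phi(t)\exp\Big\{-\int_{-\infty}^t\Phi(u)\lambda(u-m(X))\,du\Big\}.$$
Follow-up is finite, and $\lambda'$ is integrable up to a point slightly beyond $u_1$. Hence $\varphi_m=\varphi_{m_0}e^{O(\|m-m_0\|_\infty)}$. Theorem 1 therefore applies along every sequence $m_n\in\Sigma_n$, and it suffices to treat one such sequence.

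Take $K$ from Lemma 4(b) with a small tolerance $\epsilon'$. Define $b$ like $b_n$, replacing $I_*$ by $\min_{\mathcal D}\hat I$ rounded to a multiple of $1/\ell$. On $\Omega_n$, $b$ takes one of $O(\ell)$ deterministic values, each equal to $(1+o(1))b_n$. The union bounds below include these values.

Put $Z=Z^\circ+\int m_0$ and
$$\hat m(x)=m_0(x)+\int K_b(y-x)(Z-m_0)(y)\,dy,\qquad\Xi(x)=\int K_b(y-x)\xi(y)\,dy .$$
On $\Omega_n$ and for $x\in\mathcal D$,
$$|\hat m(x)-m(x)|\le\mathcal B(K)Lb^s+|\Xi(x)|+o(\Delta_n).$$

At a fixed point, Theorem 1(b) gives
$$\mathbb P\big(|\Xi(x)|>(1+\epsilon')\|K\|_2Lb_n^s,\ \Omega_n\big)\le n^{-(1+\epsilon')^2p+o(1)}.$$
A union bound handles a grid of mesh $b/\ell$, which has $n^{p+o(1)}$ points.

Apply the same inequality to the partial derivatives of $K$, with a large constant in the threshold, on a grid of mesh $n^{-2}$. Since $\|\xi\|_\infty\le1$, we have $|\nabla^2\Xi|\le Cb^{-2}$. It follows that $\sup_{\mathcal D}|\nabla\Xi|\le C\Delta_n/b$ with probability tending to one. Passing from the first grid to all of $\mathcal D$ therefore costs $O(\Delta_n/\ell)$. Taking $\epsilon'$ small proves the upper bound.

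### Lower bound

We use independent signed bumps, as in [9]. Take $v_0$ from Lemma 4(a). Choose $c_1>0$ and a cube $\mathcal D'\subset\mathcal D$ on which $\|v_0\|_2^2\,I\le(1-2c_1)I_*$.

Place $\nu=n^{p+o(1)}$ points $x_j$ in $\mathcal D'$, at distance at least $\ell b_n$ from each other and from its boundary. Put
$$v_j=Lb_n^s\,v_0\big((\cdot-x_j)/b_n\big).$$
Every function $m_0+\sum_j\pm v_j$ lies in $\Sigma_n$ for large $n$. Indeed, derivatives of order $s_0$ are $O(b_n^{s-s_0})$ and distinct supports are at least $\ell b_n/2$ apart, so the seminorm is at most $L$.

An estimator with error at most $(1-\epsilon)\Delta_n$ on $\mathcal D$ recovers all the signs. Give the signs the uniform prior and condition on all $(X_i,\Phi_i)$. The experiment is then a product of $\nu$ binary experiments $\{P_{j,+},P_{j,-}\}$. Put $q_j=\int\min(dP_{j,+},dP_{j,-})$. The probability of recovering all signs is at most
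$$\mathbb E\prod_j(1-q_j/2).$$
It remains to show that $\sum_jq_j\to\infty$ in probability.

Fix $j$, and put $a_\pm(x,t)=\sqrt\lambda\,\big(t-m_0(x)\mp v_j(x)\big)$. Let $\mathbb Q$ be the law with hazard $a_+a_-$ and the same law of $(X,\Phi)$. Its exposure is $(1+o(1))\varphi_{m_0}$ uniformly, because $a_+a_-\to\lambda(\cdot-m_0(x))$ in $L^1$ over the follow-up range.

Let $M_i^{\mathbb Q}$ be the counting process martingales under $\mathbb Q$. The log likelihood ratios of $P_{j,\pm}$ to $\mathbb Q$ are, $\mathbb Q$-almost surely,
$$\mathcal L_\pm=\sum_i\int\log\frac{a_\pm}{a_\mp}\,dM_i^{\mathbb Q}-\sum_i\int R_i\,F(a_\pm,a_\mp)\,dt,$$
where $F(a,a')=a^2-aa'-aa'\log(a/a')$, and the logarithmic terms are zero when $aa'=0$.

Elementary inequalities give
$$0\le F(a,a')\le(a-a')^2,\qquad aa'\log^2(a/a')\le(a-a')^2 .$$
Also $F(a,a')\sim(a-a')^2/2$ as $a/a'\to1$.

By (A2), $\sqrt\lambda$ belongs to the Sobolev space $H^1$ on a half-line extending beyond $u_1$, and $4((\sqrt\lambda)')^2=\sigma^2\lambda$. Thus, as $z\to0$,
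$$z^{-2}\big(\sqrt\lambda(u-z)-\sqrt\lambda(u+z)\big)^2\to\sigma^2\lambda(u)$$
almost everywhere and in $L^1(-\infty,u_1]$. Generalised dominated convergence then gives
$$z^{-2}F\big(\sqrt\lambda(\cdot-z),\sqrt\lambda(\cdot+z)\big)\to\tfrac12\sigma^2\lambda\quad\text{in }L^1(-\infty,u_1].$$

Consequently, the martingale part of $\mathcal L_\pm$ has variance $O(n\int v_j^2)=O(\log n)$. Since $\int v_j^2=\tau^2\|v_0\|_2^2$, the second sum has mean
$$(1+o(1))\,\frac n2\int v_j^2I\le(1-2c_1+o(1))\,p\log n .$$
Its independent summands are nonnegative and $O(\|v_j\|_\infty^2)$, so its variance is $o(\log n)$. By Chebyshev's inequality, uniformly in $j$,
$$\mathbb Q\big(\min(\mathcal L_+,\mathcal L_-)\ge-(1-c_1)p\log n\big)\to1 .$$

Now $q_j\ge\mathbb E_{\mathbb Q}\big[e^{\min(\mathcal L_+,\mathcal L_-)}\mid(X_i,\Phi_i)_{i\le n}\big]$. So $q_j\ge\frac12n^{-(1-c_1)p}$ with probability tending to one, uniformly in $j$. By Markov's inequality, this bound holds for at least half of the indices with probability tending to one. On that event, $\sum_jq_j\ge n^{c_1p+o(1)}\to\infty$. ∎
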